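\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}

\def\Krn#1#2{\bigvee^{#1}\overline{K_{#2}}}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\CRN}{CR}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Crossing numbers of nearly complete graphs and maximum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crossing number $\crn(G)$ of a graph $G$ is the least number of crossings in a plane drawing of $G$. It was proved in 2026 that $\crn(K_n)$ equals Hill's number $H(n)$. We show that the effect of deleting edges from $K_n$ is governed by the maximum cut problem. If $F$ has $n$ vertices, maximum degree $1\le\Delta=o(n)$, and maximum cut $\mc(F)$, then its complement satisfies
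\[\crn(\overline F)\ \ge\ H(n)-\frac{n^2}{8}\mc(F)-o(\Delta n^3).\]
Equality holds, up to the error term, whenever deleting $o(\Delta n)$ edges breaks $F$ into components with $o(n)$ vertices. For bipartite $F$ this condition is also necessary. As consequences, we determine the first two terms of the crossing number of a balanced complete $r$-partite graph as $r\to\infty$, and we show that approximating the crossing number within $\eps n^3$ is NP-hard for complements of cubic graphs.

The lower bound rests on a structure theorem: in every nearly optimal drawing of a nearly complete graph, the cost of joining two vertices is bounded by a cut metric of the smallest possible total weight.
\end{abstract}

\section{Introduction}\label{sintro}

Our subjects are the crossing numbers of graphs obtained from $K_n$ by deleting edges, and the geometry of their optimal drawings. This section gives the definitions and background, states the results, and ends with a conjecture.

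A plane drawing is {\em good} if adjacent edges do not cross, two edges cross at most once and never touch, and no three edges cross at one point. The {\em crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$. It is attained by a good drawing. Hill conjectured that
\[\crn(K_n)=H(n):=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor.\]
This conjecture and Zarankiewicz's conjecture for $K_{m,n}$ were recently proved by OpenAI \cite{OA1,OA2}; see also the exposition \cite{Balko}.

Other dense graphs have been studied one family at a time. Guy and Hill \cite{GH} considered the complement of a cycle, and Harborth \cite{Har} gave drawings of all complete multipartite graphs. Mohar \cite{Mohar} gave drawings of $K_n$ minus a matching. For a single edge and for a perfect matching the exact crossing number now follows from Hill's formula \cite{Balko}. For general graphs, Sol\'e-Pi \cite{SP} showed how to estimate the crossing number within $o(n^4)$ in polynomial time. That error is too large to detect the deletion of $o(n^2)$ edges.

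We give a single formula that covers deleted graphs of arbitrary local structure. Let $F$ be a graph on $n$ vertices with $e(F)$ edges and complement $\overline F$. Let $\mc(F)$ be its {\em maximum cut}, the largest number of edges in a bipartite subgraph of $F$. The following two bounds are proved in Section \ref{sbounds}.

\begin{thm}\label{LB}
For every $\eps>0$ there is $\delta>0$ such that every graph $F$ with $n$ vertices and maximum degree $\Delta$, where $1\le\Delta\le\delta n$, satisfies
\[\crn(\overline F)\ge H(n)-\frac{n^2}8\mc(F)-\eps\Delta n^3.\]
\end{thm}

\begin{thm}\label{UB}
If $F$ has $n$ vertices, all its degrees are at most $\Delta$, where $\Delta\ge1$, and each of its components has at most $b$ vertices, then
\[\crn(\overline F)\le H(n)-\frac{n^2}8\mc(F)+O(b\Delta n^2),\]
with an absolute implied constant.
\end{thm}

Consider a sequence of graphs $F$ with $n\to\infty$ vertices and maximum degree $1\le\Delta=o(n)$. Call it {\em fragmentable} if deleting $o(\Delta n)$ edges leaves only components with $o(n)$ vertices. Deleting edges from $F$ cannot decrease $\crn(\overline F)$, and each deletion lowers $\mc(F)$ by at most one. The two theorems therefore give our main formula.

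\begin{cor}\label{main}
For every fragmentable sequence,
\begin{equation}\label{law}
\crn(\overline F)=H(n)-\frac{n^2}8\mc(F)+o(\Delta n^3).
\end{equation}
\end{cor}

Planar graphs of bounded degree are fragmentable \cite{LT}, so \eqref{law} determines the $n^3$ term of the crossing number of their complements. If $F$ is a $2$-factor with $q$ odd cycles, then $\crn(\overline F)=H(n)-(n-q)n^2/8+o(n^3)$. For bipartite graphs the hypothesis of Corollary \ref{main} is exactly the right one.

\begin{thm}\label{converse}
A sequence of bipartite graphs with $1\le\Delta=o(n)$ satisfies \eqref{law} if and only if it is fragmentable.
\end{thm}

Let $\Krn rn$ be the complete $r$-partite graph with parts of size $n$, and let $\CRN(G)$ be the largest number of crossings in a good drawing of $G$. Gethner, Hogben, Lidick\'y, Pfender, Ruiz, and Young \cite{GHL} used random spherical drawings to prove
\[\limsup_{n\to\infty}\frac{\crn(\Krn rn)}{\CRN(\Krn rn)}\le\zeta(r):=\frac{3(r^2-r)}{8(r^2+r-3)}=\frac38-\frac3{4r}+O(r^{-2});\]
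see also \cite{FPVW}. We show that both terms of this expansion are correct.

\begin{cor}\label{multi}
As $r\to\infty$, uniformly in $n\ge2$,
\[\crn\Big(\Krn rn\Big)=H(rn)-(1+o(1))\frac{r^3n^2}8\left\lfloor\frac{n^2}4\right\rfloor.\]
Consequently $\liminf_{n\to\infty}\crn(\Krn rn)/\CRN(\Krn rn)\ge\zeta(r)-o(1/r)$.
\end{cor}

Computing the crossing number is NP-hard \cite{GJ}, even for cubic graphs \cite{Hl}. Formula \eqref{law} shows that the problem is also hard at the opposite extreme of density.

\begin{cor}\label{hard}
There is $\eps>0$ such that it is NP-hard to approximate $\crn(G)$ within an additive error of $\eps n^3$, for $(n-4)$-regular graphs $G$ on $n$ vertices.
\end{cor}

The maximum cut enters through the next theorem, which is proved in Section \ref{scuts}. In a given drawing, let $c(e)$ be the number of crossings on an edge $e$, and for a path $P$ put $c(P)=\sum_{e\in P}c(e)$. Given a list of vertex sets, let $\sep(a,b)$ be the number of sets in the list that contain exactly one of $a$ and $b$.

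\begin{thm}\label{cuts}
Consider a sequence of graphs $G$ with $n\to\infty$ vertices and minimum degree $n-o(n)$, each given with a good drawing that has at most $n^4/64+o(n^4)$ crossings. Then there are a list of at most $n^2/2$ vertex sets and a set $V_0$ of $o(n)$ vertices with the following property. Any two vertices $a,b\notin V_0$ are joined by a path $P$ of at most three edges such that
\[c(P)\le\tfrac14\sep(a,b)+o(n^2),\]
where the error term is uniform in $a$ and $b$.
\end{thm}

The constant $n^2/2$ cannot be lowered, since Theorem \ref{LB} would then contradict Theorem \ref{UB}. The proof starts from three lemmas used in \cite{OA2}, which attach subspaces to the stars of a drawing. We introduce a second family of subspaces, whose distances bound the number of crossings on individual edges. We show that near-optimality forces this family to be balanced, and then that its orthogonal projections almost commute in a suitable inner product. A common eigenbasis yields the cuts.

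Our results do not settle the conjectures of \cite{GHL} on tripartite graphs, nor whether $\zeta(r)$ is the true limit for fixed $r\ge3$. Also, Theorem \ref{cuts} has exceptional vertices, so \eqref{law} does not detect a graph $F$ with $o(\Delta n)$ edges. We expect the formula to persist in that range.

\begin{conj}
For every fixed graph $F$, deleting a copy of $F$ from $K_n$ leaves a graph with crossing number $H(n)-\mc(F)n^2/8+o(n^2)$.
\end{conj}

\section{Proofs of Theorems \ref{LB}, \ref{UB}, and \ref{converse}}\label{sbounds}

In this section we assume Theorem \ref{cuts} and deduce the other results. We begin with Theorem \ref{UB}, which uses antipodal drawings of the kind studied in \cite{Mohar}.

\begin{proof}[Proof of Theorem \ref{UB}]
Suppose first that $n=2m$. Let $p_i$ be the unit vector in the direction $(1,i,i^2)$, for $1\le i\le m$, and place vertices at the points $\pm p_i$ of the sphere. The great circle $C_{jk}$ through $p_j$ and $p_k$ contains exactly four vertices, which divide it into four edges. These are all the edges of $K_n$ except the $m$ antipodal pairs, which we join by generic half great circles. We count crossings as pairs of edges; multiple points can be removed by a small perturbation.

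Two circles with disjoint index pairs cross twice. Each half circle crosses $\binom{m-1}2$ of the circles, and two half circles cross at most once. The number of crossings is therefore at most
\[6\binom m4+m\binom{m-1}2+\binom m2=H(n)+O(n^2).\]
The determinant of $p_j,p_k,p_i$ has the sign of $(k-j)(i-j)(i-k)$. So the edge from $p_i$ to $-p_{i'}$ crosses $C_{jk}$ whenever $j$ and $k$ both lie outside the closed interval between $i$ and $i'$. If $|i-i'|\le2b$, this edge has at least $n^2/8-O(bn)$ crossings.

Choose a maximum cut in each component of $F$. Go through the components in order, naming the two sides $A$ and $B$ so that the running totals of $A$-vertices and $B$-vertices never differ by more than $b$. Number the $A$-vertices $1,2,\dots$ in the order of their components, and do the same for the $B$-vertices. The numbers of the two ends of a cut edge then differ by at most $2b$.

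For $i\le m$, put the $i$th $A$-vertex at $p_i$ and the $i$th $B$-vertex at $-p_i$. At most $b$ vertices remain, and we put them at the unused points. At least $\mc(F)-b\Delta$ edges of $F$ now have at least $n^2/8-O(bn)$ crossings each. At most $e(F)^2\le b\Delta n^2$ crossings involve two edges of $F$. Deleting $F$ therefore removes at least $\mc(F)n^2/8-O(b\Delta n^2)$ crossings, as required.

If $n=2m-1$, add an isolated vertex $v$ to $F$ and use the same construction. Say $v=\pm p_i$. For each $k\ne i$, two edges at $v$ form half of $C_{ik}$. Hence the edges at $v$ have at least $(m-1)\binom{m-2}2=n^3/16-O(n^2)$ crossings, of which at most $ne(F)\le\Delta n^2$ involve $F$. Since $H(n+1)-H(n)=n^3/16+O(n^2)$, deleting $v$ gives the result.
\end{proof}

For the lower bound we add edges to a drawing in the usual way.

\begin{obs}\label{route}
In a good drawing with $n$ vertices, let $P$ be a path from $a$ to $b$ with at most three edges. An arc from $a$ to $b$ can be drawn alongside $P$ so that it crosses the drawing at most $c(P)+2n$ times. Any number of such arcs can be added so that every two of them cross $O(1)$ times.
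\end{obs}

Here the term $2n$ pays for passing around the inner vertices of $P$, and self-crossings of the arc are removed by shortcuts.

\begin{proof}[Proof of Theorem \ref{LB}]
It is enough to treat a sequence of graphs $F$ with $1\le\Delta=o(n)$ and obtain an error $o(\Delta n^3)$. Take an optimal good drawing of $G=\overline F$. It has at most $H(n)$ crossings, so Theorem \ref{cuts} applies.

We add each edge $ab$ of $F$ using Observation \ref{route}. If $a,b\notin V_0$, we follow the path given by Theorem \ref{cuts}. Each of the other $o(\Delta n)$ edges follows a path $P$ through a common neighbor, for which $c(P)\le n^2$. The new edges cross each other $O(\Delta^2n^2)=o(\Delta n^3)$ times. The result is a drawing of $K_n$, so Hill's formula gives
\begin{equation}\label{fill}
H(n)\le\crn(\overline F)+\frac14\sum_{ab\in E(F)}\sep(a,b)+o(\Delta n^3).
\end{equation}
Each of the at most $n^2/2$ sets in the list separates the ends of at most $\mc(F)$ edges of $F$. So the sum is at most $\mc(F)n^2/2$.
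\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Corollary \ref{main}. For the other, suppose that $F$ is bipartite and satisfies \eqref{law}. Keep the notation of the preceding proof, and pad the list with empty sets until it has $\lfloor n^2/2\rfloor$ members. Since $\mc(F)=e(F)$, inequality \eqref{fill} shows that a random member of the list separates the ends of all but $o(\Delta n)$ edges of $F$, in expectation.

Fix $0<\beta<1$. Put $\eps=\beta^4/300$ and choose $k$ with $(1-\eps)^k\le\eps$. Pick $k$ members of the list independently at random, and group the vertices into classes according to which of these sets contain them. Delete from $F$ every edge whose ends are not separated by all $k$ sets. The expected number of deleted edges is $o(\Delta n)$. The expected number of pairs $a,b$ that lie in one class and have $\sep(a,b)>\eps n^2$ is at most $\eps n^2$. By Markov's inequality, some choice deletes $o(\Delta n)$ edges and has at most $3\eps n^2$ such pairs.

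Suppose that a class $U$ has more than $\beta n$ vertices. The drawing of $G$ is optimal, so no edge can be improved by rerouting it as in Observation \ref{route}. For large $n$ it follows that $c(ab)\le\eps n^2$ for every edge $ab$ of $G$ with $a,b\notin V_0$ and $\sep(a,b)\le\eps n^2$. Hence the drawing of $G[U]$ has at most $4\eps n^4+o(n^4)$ crossings. On the other hand, $G[U]$ can be completed by adding $o(n^2)$ edges through common neighbors. So it has at least $\beta^4n^4/64-o(n^4)$ crossings, a contradiction.

Thus every class has at most $\beta n$ vertices. Each remaining edge of $F$ joins classes with complementary membership patterns, so each remaining component has at most $2\beta n$ vertices. Letting $\beta$ tend to $0$ slowly shows that the sequence is fragmentable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multi}]
Apply Corollary \ref{main} to $r$ disjoint copies of $K_n$. This graph has $rn$ vertices, maximum degree $n-1$, and maximum cut $r\lfloor n^2/4\rfloor$, which gives the first claim. For the second, \cite{GHL} shows that as $n\to\infty$,
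\[\zeta(r)\CRN\Big(\Krn rn\Big)\sim\frac{(1-1/r)^2(rn)^4}{64}=\left(\frac1{64}-\frac1{32r}+\frac1{64r^2}\right)(rn)^4.\]
By the first claim, the lower limit of $\crn(\Krn rn)/(rn)^4$ is $\frac1{64}-\frac{1+o(1)}{32r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hard}]
There is a constant greater than $1$ within which it is NP-hard to approximate the maximum cut of a cubic graph \cite{BK}. Given a cubic graph $K$ on $k$ vertices, let $F$ consist of $k$ disjoint copies of $K$, so that $n=k^2$. Then $\overline F$ is $(n-4)$-regular, and
\[\crn(\overline F)=H(n)-\frac{\mc(K)}{8k}\,n^3+o(n^3),\]
uniformly in $K$. An estimate of $\crn(\overline F)$ within $\eps n^3$ gives $\mc(K)$ within $(8\eps+o(1))k$. Since $\mc(K)\ge3k/4$, the result follows for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{cuts}}\label{scuts}

We need some notation and three lemmas. The tools they use are collected in Appendix \ref{app}.

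If $n$ is even, we delete one vertex and put it in $V_0$. This changes each $c(e)$ by less than $n$. So assume that $n=2s+1$, that the vertices are $1,\dots,n$, and that the drawing is polygonal. Put
\[d=s^2,\qquad w_i=\prod_{j\ne i}(i-j)^{-1},\qquad h_{kl}=(k^al^b)_{0\le a,b<s}\in\R^d.\]
By Lagrange interpolation, every polynomial $R$ of degree less than $n$ satisfies
\begin{equation}\label{lag}
\sum_iw_iR(i)=\text{the coefficient of $\xi^{n-1}$ in $R(\xi)$}.
\end{equation}
Following \cite{OA2}, with a slight change of weights, we associate with a function $\varphi$ on ordered pairs of vertices the $d\times d$ matrix
\[\Phi(\varphi)=\sum_{k,l}w_kw_l\,\varphi(k,l)\,h_{kl}h_{kl}^T.\]
Its rank is at most the size of the support of $\varphi$. Since $2s-2<n-1$, equation \eqref{lag} shows that $\Phi(\varphi)=0$ if $\varphi$ depends on only one of its arguments.

Let $J$ be the intersection form of the drawing, defined in Appendix \ref{app1}. If $ij$ is an edge, let $[ij]$ be that edge directed from $i$ to $j$. For the other pairs of distinct vertices, let $[ij]$ be a directed path from $i$ to $j$, chosen so that $[ji]=-[ij]$. Put $[ii]=0$ and $J(i,j,k,l)=J([ij],[kl])$.

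Let $N_{ij}$ be the number of pairs $(k,l)$ with $J(i,j,k,l)\ne0$. If $ij$ is an edge, then $2c(ij)\le N_{ij}$. Each crossing accounts for eight quadruples, and only $o(n^4)$ quadruples repeat a vertex or involve a non-edge. Hence
\begin{equation}\label{total}
\sum_{i,j}N_{ij}\le\frac{n^4}8+o(n^4)=\frac{n^2d}2+o(n^4).
\end{equation}

The chain $z_{ij}=[1i]+[ij]+[j1]$ is a cycle, so $J(z_{ij},z_{kl})=0$ by Lemma \ref{cycle}. Expanding this identity gives
\begin{equation}\label{four}
J(i,j,k,l)=f(i,k,l)-f(j,k,l)+g(i,j,k)-g(i,j,l),
\end{equation}
where $f(i,k,l)=J([i1],z_{kl})$ and $g(i,j,k)=J([ij],[k1])$. Define
\[B_i=\Phi(f(i,\cdot,\cdot)),\qquad X_l=\Phi(f(\cdot,\cdot,l)),\qquad Y_j=-\Phi(g(\cdot,j,\cdot)).\]
By \eqref{four},
\begin{equation}\label{diff}
\Phi(J(i,j,\cdot,\cdot))=B_i-B_j,\qquad\Phi(J(\cdot,j,\cdot,l))=X_l-Y_j.
\end{equation}
The matrices $X_l$ and $Y_j$ compare stars, as in \cite{OA2}. The matrices $B_i$ measure single edges. The two kinds are linked because $B_i$ and $X_l$ come from the same function $f$.

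Let $W=\R^d\oplus\R^d$, let $L_i=\{(x,B_ix):x\in\R^d\}$, and put $\rho_{ij}=\rank(B_i-B_j)$. Then
\begin{equation}\label{rho}
\dim(L_i\cap L_j)=d-\rho_{ij}\qquad\text{and}\qquad\rho_{ij}\le N_{ij}.
\end{equation}
The first lemma says that the subspaces $L_i$ are balanced.

\begin{lem}\label{balance}
Uniformly over all subspaces $Z$ of $W$,
\[\sum_i\dim(L_i\cap Z)\le(s+1)\dim Z+o(n^3).\]
\end{lem}

\begin{proof}
We first show that $\rank(X_j-Y_j)\ge d-o(n^2)$ for every $j$. List the neighbors of $j$ in their cyclic order around $j$, and extend this list to a linear order $\prec$ of all the vertices. Let $S(i,k)$ be $\frac12$ if $i\prec k$, let it be $-\frac12$ if $k\prec i$, and let it be $0$ if $i=k$. Adjacent edges do not cross, so $J(i,j,k,j)=S(i,k)$ whenever $i$ and $k$ are neighbors of $j$. Thus $X_j-Y_j$ differs from $\Phi(S)$ by a matrix of rank $o(n^2)$.

Subtract $\frac12$ from the first $s+1$ rows of $S$, taken in the order $\prec$, and add $\frac12$ to the other rows. This does not change $\Phi(S)$. The off-diagonal support becomes the set of $d$ pairs in Lemma \ref{triangles}, whose vectors $h_{ik}$ form a basis. So these pairs contribute an invertible matrix to $\Phi(S)$, while the diagonal contributes a matrix of rank at most $n$. This proves the claim.

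Let $U_l\subseteq W$ be the graph of $X_l$. By the claim, the graph of $Y_j$ has a subspace $V_j$ of codimension $o(n^2)$ with $U_j\cap V_j=0$. By \eqref{diff}, the sum of the ranks of the matrices $X_l-Y_j$ is at most $\sum N_{ij}$. So \eqref{total} gives
\[\sum_{l,j}\dim(U_l\cap V_j)\ge n^2d-\sum_{i,j}N_{ij}-o(n^4)\ge\frac{n^2d}2-o(n^4).\]
Apply Lemma \ref{subspace}, with its notation $\mathcal P_h$ and $\ell_h$. Since $\sum\ell_h\le2d$ and $h(n-h)=n^2/4-(h-n/2)^2$, we obtain $\sum_h(h-n/2)^2\ell_h=o(n^4)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{few}
\dim\mathcal P_s=\sum_{h\le s}(s+1-h)\ell_h\le\sum_h\left(\left|h-\frac n2\right|+\frac12\right)\ell_h=o(n^3).
\end{equation}

Now fix $Z$. Let $\mathcal Q$ be the space of $Z$-valued polynomials $(T,T^*)$ of degree less than $s$ whose value at $i$ lies in $L_i$ for every $i$. Counting linear conditions gives
\begin{align*}
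\dim\mathcal Q&\ge s\dim Z-\sum_i\big(\dim Z-\dim(L_i\cap Z)\big)\\
&=\sum_i\dim(L_i\cap Z)-(s+1)\dim Z.
\end{align*}
By \eqref{few}, it suffices to find a linear injection from $\mathcal Q$ to $\mathcal P_s$.

An element of $\mathcal Q$ is determined by $T$, because $T^*(i)=B_iT(i)$ for all $i$. Regard $T$ as a scalar polynomial $\tau(x,y,z)$ of degree less than $s$ in each variable, so that $\tau(i,k,l)=h_{kl}^TT(i)$. For $0\le a<s$, equation \eqref{lag} gives $\sum_iw_ii^aB_iT(i)=\sum_iw_ii^aT^*(i)=0$. In coordinates this reads
\[\sum_{i,k,l}w_iw_kw_l\,f(i,k,l)\,\tau(i,k,l)\,i^ak^bl^c=0\qquad(0\le a,b,c<s).\]
We now read the same equations along the variable $l$. Let $\widetilde T$ be the $\R^d$-valued polynomial of degree less than $s$ with $\tau(i,k,l)=h_{ik}^T\widetilde T(l)$. The equations say that
\[\sum_lw_ll^cX_l\widetilde T(l)=0\qquad(0\le c<s).\]
Let $R$ be the polynomial of degree less than $n$ with $R(l)=X_l\widetilde T(l)$ for all $l$. If $\deg R>s$, then taking $c=n-1-\deg R$ contradicts \eqref{lag}. So $(\widetilde T,R)\in\mathcal P_s$, and $(T,T^*)\mapsto(\widetilde T,R)$ is the required injection.
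\end{proof}

Next we pass from ranks to Euclidean geometry. We write $\|\cdot\|$ for the Frobenius norm and $[A,B]$ for $AB-BA$.

\begin{lem}\label{proj}
There are orthogonal projections $\Pi_1,\dots,\Pi_n$ on a Euclidean space of dimension at most $n^2/2$, and numbers $\sigma_{ij}\ge0$ with $\sum_{i,j}\sigma_{ij}=o(n^4)$, such that every edge $ij$ of $G$ satisfies
\begin{gather*}
\|[\Pi_i,\Pi_j]\|^2\le2\sigma_{ij},\qquad 2c(ij)\le\rho_{ij}+\sigma_{ij},\\
4c(ij)\le\|\Pi_i-\Pi_j\|^2+2\sigma_{ij}.
\end{gather*}
\end{lem}

\begin{proof}
Choose $\theta>0$ tending to $0$ so that the error in Lemma \ref{balance} is at most $\theta^2n^3$, and put $\lambda=s+1+\theta n$. Let $Z$ maximize $\sum_i\dim(L_i\cap Z)-\lambda\dim Z$. The maximum is nonnegative, so $z:=\dim Z\le\theta n^2$.

Let $\overline L_i$ be the image of $L_i$ in $W/Z$, a space of dimension at most $2d\le n^2/2$. For every subspace $Z'\supseteq Z$, the choice of $Z$ gives
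\[\sum_i\dim\big(\overline L_i\cap(Z'/Z)\big)=\sum_i\big(\dim(L_i\cap Z')-\dim(L_i\cap Z)\big)\le\lambda\dim(Z'/Z).\]
By Lemma \ref{iso}, there is an inner product on $W/Z$ for which the orthogonal projections $\Pi_i$ onto the $\overline L_i$ have a sum with all eigenvalues at most $\lambda+1$. The trace of this sum is at most $nd$. Hence
\begin{equation}\label{trace}
\sum_{i,j}\tr(\Pi_i\Pi_j)\le(\lambda+1)nd=\frac{n^2d}2+o(n^4).
\end{equation}

The eigenvalues of $\Pi_i\Pi_j\Pi_i$ lie in $[0,1]$, and the eigenvalue $1$ has multiplicity $m_{ij}=\dim(\overline L_i\cap\overline L_j)$. Together with \eqref{rho}, this gives
\begin{equation}\label{chain}
\tr(\Pi_i\Pi_j)\ge m_{ij}\ge d-z-\rho_{ij}\ge d-z-N_{ij}.
\end{equation}
Let $\sigma_{ij}$ be the difference between the first and last terms of \eqref{chain}. By \eqref{total} and \eqref{trace}, $\sum\sigma_{ij}=o(n^4)$.

Each gap in \eqref{chain} is at most $\sigma_{ij}$. The first gap gives
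\[\|[\Pi_i,\Pi_j]\|^2=2\tr(\Pi_i\Pi_j)-2\tr\big((\Pi_i\Pi_j\Pi_i)^2\big)\le2\tr(\Pi_i\Pi_j)-2m_{ij}\le2\sigma_{ij},\]
and the last gives $N_{ij}\le\rho_{ij}+\sigma_{ij}$. Finally, $\tr\Pi_i\ge d-z$, so
\[\|\Pi_i-\Pi_j\|^2\ge2(d-z)-2\tr(\Pi_i\Pi_j)=2N_{ij}-2\sigma_{ij}.\]
The lemma follows because $2c(ij)\le N_{ij}$.
\end{proof}

Lemma \ref{proj} controls most pairs of vertices, but the pairs that we need to join may all be exceptional. We overcome this by grouping the vertices into a bounded number of clusters, using random sampling in the spirit of \cite{HW}.

\begin{lem}\label{cluster}
For every $0<\eps<1$ there is $r$ such that, for large $n$, the vertices can be partitioned into at most $r$ classes with the following property. At most $\eps^2n^2/(2r)$ ordered pairs $(i,j)$ lie in one class, are adjacent in $G$, and have $\rho_{ij}>\eps n^2$.
\end{lem}

\begin{proof}
Let $ij$ be an edge. For any vertex $v$, the function
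\[(k,l)\mapsto J([ij],[vk]+[kl]+[lv])\]
differs from $J(i,j,\cdot,\cdot)$ by functions of one variable. So its support has size at least $\rho_{ij}$. All but $o(n^3)$ triples $(v,k,l)$ span a triangle of $G$ that avoids $i$ and $j$. Such a triangle is drawn as a simple closed curve, and the function vanishes unless this curve separates $i$ from $j$. Therefore, if $\rho_{ij}>\eps n^2$ and $n$ is large, a random triple spans a triangle separating $i$ from $j$ with probability at least $\eps/2$.

Choose $q$ with $(1-\eps/2)^q\le\eps^2/(32q^2)$, and put $r=16q^2$. Pick $q$ triples independently at random, and keep those that span triangles. These triangles have at most $3q$ edges and at most $\binom{3q}2$ crossings, so they divide the plane into at most $9q^2+1$ regions. Put each vertex of these triangles in its own class, and group the other vertices by region. This gives at most $r$ classes. The expected number of pairs of the kind described in the lemma is at most $(1-\eps/2)^qn^2\le\eps^2n^2/(2r)$.
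\end{proof}

We can now construct the cuts.

\begin{proof}[Proof of Theorem \ref{cuts}]
Fix $0<\eps<1$ and take the partition given by Lemma \ref{cluster}. Call a pair $(i,j)$ {\em typical} if $ij$ is an edge and $\sigma_{ij}\le\eta n^2$. Here $\eta$ tends to $0$ slowly enough that only $o(n^2)$ pairs are not typical. Call a typical pair {\em close} if also $\rho_{ij}\le\eps n^2$. For large $n$, a close pair has $c(ij)\le\eps n^2$ by Lemma \ref{proj}, and at most $\eps^2n^2/r$ ordered pairs within classes are not close.

Put all classes with fewer than $\eps n/r$ vertices into $V_0$. They contain at most $\eps n$ vertices in total. From each remaining class $C$, choose a representative $v_C$ independently and uniformly at random. Add to $V_0$ every vertex $a\in C\setminus\{v_C\}$ for which $(a,v_C)$ is not close. The expected number of vertices added is at most $(\eps^2n^2/r)/(\eps n/r)=\eps n$. With probability $1-o(1)$, all pairs of distinct representatives are typical. So we can fix the representatives so that these pairs are typical and $|V_0|\le3\eps n$.

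There are at most $r$ projections $\Pi_{v_C}$, and their commutators have norm $o(n)$. By Lemma \ref{commute}, there are commuting orthogonal projections $Q_C$ with $\|Q_C-\Pi_{v_C}\|=o(n)$. Take a common orthonormal eigenbasis, which has at most $n^2/2$ elements. For each basis vector $x$, put into our list the union of those classes $C$ with $Q_Cx=x$. For $a\in C$ and $b\in C'$ we then have
\[\sep(a,b)=\|Q_C-Q_{C'}\|^2=\|\Pi_{v_C}-\Pi_{v_{C'}}\|^2+o(n^2).\]

If $a,b\notin V_0$, let $P$ be the path $a,v_C,v_{C'},b$, with repeated vertices omitted. The edges $av_C$ and $v_{C'}b$, when present, have at most $\eps n^2$ crossings each. By Lemma \ref{proj}, the edge $v_Cv_{C'}$, when present, has at most $\frac14\sep(a,b)+o(n^2)$ crossings. Thus $c(P)\le\frac14\sep(a,b)+3\eps n^2$ for large $n$. Letting $\eps$ tend to $0$ slowly completes the proof.
\end{proof}

\appendix
\section{Subspaces and Projections}\label{app}

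This appendix states the three results that we take from \cite{OA2,Balko}, and proves two facts of linear algebra.

\subsection{Intersections and interpolation}\label{app1}

Consider a polygonal drawing of a graph. For directed edges $e$ and $e'$, let $I(e,e')$ be the sum of the signs of their crossings, with $I(e,e)=0$. A crossing is positive if the directions of $e$ and $e'$ form a positively oriented pair. At each vertex $v$, order the edges counterclockwise from some starting gap. Let $T_v(e,e')$ be $1$, $-1$, or $0$ according as $e$ precedes, follows, or equals $e'$. Let $\epsilon_v(e)$ be $1$ if $e$ leaves $v$ and $-1$ if $e$ enters $v$. Define
\[J(e,e')=I(e,e')+\frac12\sum_{v\in e\cap e'}\epsilon_v(e)\epsilon_v(e')T_v(e,e'),\]
and extend $J$ bilinearly to real chains. A {\em cycle} is a chain with boundary zero. The following lemma belongs to Tutte's algebraic approach to crossings \cite{Tutte}. It is proved for complete bipartite graphs in \cite[Section 3]{OA2} and for all graphs in \cite[Section 3]{Balko}.

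\begin{lem}\label{cycle}
For any two cycles $z$ and $z'$, we have $J(z,z')=0$.
\end{lem}

\begin{lem}[{\cite[Section 4]{OA2}}]\label{triangles}
Let $x_1,\dots,x_{2s+1}$ be distinct real numbers. As $(p,q)$ ranges over the pairs with $1\le q<p\le s+1$ or $s+1<p<q\le2s+1$, the $s^2$ vectors $(x_p^ax_q^b)_{0\le a,b<s}$ form a basis of $\R^{s^2}$.
\end{lem}

The next lemma is the last display in the proof of the subspace intersection bound in \cite[Section 2]{OA2}, before $h(n-h)$ is replaced by its maximum.

\begin{lem}\label{subspace}
Let $U_1,\dots,U_n,V_1,\dots,V_n$ be subspaces of a finite-dimensional real space $W$, with $U_i\cap V_i=0$ for each $i$. Let $\mathcal P_h$ be the space of $W$-valued polynomials $P$ of degree at most $h$ with $P(i)\in U_i$ for all $i$, where $\mathcal P_h=0$ for $h<0$. For $0\le h<n$ put
\[\ell_h=\dim\mathcal P_h-2\dim\mathcal P_{h-1}+\dim\mathcal P_{h-2}.\]
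Then $\ell_h\ge0$, $\sum_h\ell_h\le\dim W$, and
\[\sum_{i,j}\dim(U_i\cap V_j)\le\sum_hh(n-h)\ell_h.\]
\end{lem}

\subsection{Projections}

The first fact is a variant of the isotropic position theorems in \cite{KN,For,BCCT}, and the proof follows their variational method.

\begin{lem}\label{iso}
Let $L_1,\dots,L_n$ be subspaces of $\R^M$ such that $\sum_i\dim(L_i\cap Z)\le\lambda\dim Z$ for every subspace $Z$. Then, for some inner product, the sum of the orthogonal projections onto the $L_i$ has all its eigenvalues at most $\lambda+1$.
\end{lem}

\begin{proof}
Let the columns of $A_i$ be a basis of $L_i$. For positive definite $Q$, put
\[\Psi(Q)=\sum_i\log\det(A_i^TQA_i)-(\lambda+1)\log\det Q+\tr Q.\]
We show that $\Psi$ attains a minimum. Write $Q=O\operatorname{diag}(e^{x_1},\dots,e^{x_M})O^T$, where $O$ is orthogonal and $x_1\le\dots\le x_M$.

Fix an orthogonal matrix $O_0$, and let $Z_k$ be the span of its first $k$ columns. Let $I_i$ be the set of $k$ with $L_i\cap Z_k\ne L_i\cap Z_{k-1}$. The minor of $O_0^TA_i$ with rows $I_i$ is nonzero. So for $O$ near $O_0$, the Cauchy--Binet formula gives $\log\det(A_i^TQA_i)\ge\sum_{k\in I_i}x_k-C$, with $C$ independent of the $x_k$. Put
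\[\alpha_k=\sum_i\dim(L_i\cap Z_k)-(\lambda+1)k,\]
so that $\alpha_k\le-1$ for $1\le k\le M$. Summation by parts gives
\begin{align*}
\Psi(Q)&\ge\alpha_Mx_M-\sum_{k<M}\alpha_k(x_{k+1}-x_k)+e^{x_M}-nC\\
&\ge\alpha_Mx_M+e^{x_M}+(x_M-x_1)-nC.
\end{align*}
The last expression tends to infinity as $\max_k|x_k|\to\infty$. The orthogonal group is compact, so $\Psi$ attains a minimum at some $Q$.

Setting the gradient equal to zero and multiplying by $Q$ gives
\[\sum_iA_i(A_i^TQA_i)^{-1}A_i^TQ=(\lambda+1)I-Q.\]
The summands on the left are the orthogonal projections onto the $L_i$ for the inner product $x^TQy$.
\end{proof}

The second fact is standard. What matters is that the constant does not depend on the dimension.

\begin{lem}\label{commute}
For each $r$ there is $C_r$ with the following property. If $\Pi_1,\dots,\Pi_r$ are orthogonal projections with $\|[\Pi_i,\Pi_j]\|\le\gamma$ for all $i,j$, then there are commuting orthogonal projections $Q_1,\dots,Q_r$ with $\|Q_i-\Pi_i\|\le C_r\gamma$ for all $i$.
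\end{lem}

\begin{proof}
We use induction on $r$, starting with $Q_1=\Pi_1$. Suppose that $Q_1,\dots,Q_{r-1}$ have been chosen. The maps $E_i(X)=Q_iXQ_i+(I-Q_i)X(I-Q_i)$ commute and do not increase the Frobenius norm. Moreover,
\[\|\Pi_r-E_i(\Pi_r)\|=\|[Q_i,\Pi_r]\|\le(1+2C_{r-1})\gamma.\]
So $X=E_1\cdots E_{r-1}(\Pi_r)$ is symmetric, commutes with every $Q_i$, and is within $r(1+2C_{r-1})\gamma$ of $\Pi_r$. Let $Q_r$ be the spectral projection of $X$ for the eigenvalues greater than $\frac12$. It commutes with every $Q_i$. It also minimizes $\|X-\Pi\|^2=\tr X^2+\tr(\Pi(I-2X))$ over all orthogonal projections $\Pi$. Hence $\|Q_r-\Pi_r\|\le2\|X-\Pi_r\|$.
\end{proof}

\end{document}
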